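\documentclass[11pt]{amsart}

\usepackage[leqno]{amsmath}
\usepackage{amssymb}

\swapnumbers

\newcommand{\pairing}[2]{\langle\,#1\,,\,#2\,\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\ $\Diamond$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\title{Twisted Skein Homology via Edge Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In \cite{LR} L. Roberts deformed the characteristic $2$ Khovanov complex by formal weights, and showed that the result collapses to an explicit complex generated by spanning trees. T. Jaeger \cite{TJ} then found that the weights can be slid along the link. N. Duong and L. Roberts \cite{DR} carried the construction over to the theories of M. Asaeda, J. Przytycki and A. Sikora \cite{APS1}, \cite{APS2} for links and tangles in thickened surfaces. They obtained a complex generated by the resolutions without contractible circles, and their main theorem is that it is a tangle invariant.

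This paper gives a short proof of that theorem. We color the edges of a diagram with $0$ and $1$. Changing a resolution then amounts to multiplying by a Boolean function, and each relation we need is the leading term of an evident identity between such functions.

We begin with the setting. Let $\Sigma$ be a compact oriented surface, and let $T$ be a diagram in $\Sigma$ of an oriented tangle $\mathcal{T} \subset \Sigma \times (-1,1)$ with endpoints $B \subset \partial\Sigma$. The set $B$ may be empty. The crossings cut $T$ into {\em edges}. Each edge $f$ has a variable $x_f$, and $\F_T$ is the field of rational functions in these variables over $\F_2$.

A {\em resolution} $r$ chooses the $0$- or the $1$-smoothing at every crossing, and $|r|$ counts the $1$'s. As usual, the $0$-smoothing of a positive crossing is the oriented one. A circle of $r$ is {\em contractible} if it bounds a disc in $\Sigma$. The other circles and the arcs are {\em essential}. For a contractible circle $C$, put $[C] = \sum_{f \subset C} x_f$, a non-zero element of $\F_T$.

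\begin{defn}
A {\em state} is a resolution with a sign $\pm$ on each circle. To form its {\em glyph}, erase the contractible circles, replace each maximal family of parallel circles by one circle labeled with the sum of their signs, and erase the circles labeled $0$. The remaining arcs and labeled circles are taken up to isotopy fixing $\partial\Sigma$.
\end{defn}

We say that a change of smoothing at one crossing {\em creates} the contractible circle $C$ if
\begin{itemize}
\item[(P)] it pinches $C$ off an essential component, which keeps its sign, or
\item[(A)] it merges two noncontractible circles of opposite signs into $C$.
\end{itemize}
Circles away from the crossing keep their signs. The reverse of such a change {\em destroys} $C$. These changes preserve the glyph: in (P) the essential component moves by an isotopy across the disc bounded by $C$, and in (A) the two circles cobound an annulus and their signs cancel.

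\begin{defn}\label{def:CT}
For a glyph $b$, let $CT_i(T,b)$ be the $\F_T$-vector space spanned by the states with glyph $b$, with $|r| = i$, and with no contractible circle. Define $\partial : CT_i(T,b) \to CT_{i+2}(T,b)$ by $\partial u = \sum_{u'} \pairing{u}{u'}\,u'$, where $\pairing{u}{u'} = 0$ unless the resolution of $u'$ comes from that of $u$ by changing two crossings from $0$ to $1$. In that case there are two intermediate resolutions, and
$$
\pairing{u}{u'} = \sum \frac{1}{[C]},
$$
with one term for each intermediate resolution through which $u'$ is reached from $u$ by creating a contractible circle $C$ and then destroying it.
\end{defn}

This is the complex of \cite{DR}. The formula in \cite[Definition 1.3]{DR} leaves the bookkeeping of signs implicit; the rule above is the one by which that formula is derived in \cite[Section 5]{DR}. Let $n_+(T)$ be the number of positive crossings, and let $[m]$ denote raising all degrees by $m$.

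\begin{theorem}[{\cite[Theorem 1.4]{DR}}]\label{thm:main}
For every glyph $b$ we have $\partial^2 = 0$, and the stable chain homotopy type of $(CT_*(T,b),\partial)[-n_+(T)]$ is unchanged by Reidemeister moves I, II and III in $\Sigma$. It is therefore an invariant of $\mathcal{T}$.
\end{theorem}

{\bf Note:} Complexes over $\F_T$ and $\F_{T'}$ are {\em stably} homotopy equivalent if they become homotopy equivalent after extending scalars to a common field of rational functions. A complex over a field is homotopy equivalent to its homology, and extending scalars preserves dimension. So what we must show is that the dimension of the homology in each degree is invariant.

The outline of the proof (twist, collapse, slide the weights, cancel) comes from \cite{LR}, \cite{TJ} and \cite{DR}. The saving is in carrying it out. The proof in \cite{DR} takes the untwisted differential, and the fact that it squares to zero, from \cite{APS1}, \cite{APS2}. It runs through the configurations of arcs and circles once to commute that differential with the weights, and again to slide a weight. It treats the three moves separately, and for the third it quotes from \cite{Bar2} the agreement of two chain maps. Jaeger's argument in the plane is shorter, but rests on Bar-Natan's category of dotted cobordisms and on the invariance of the Khovanov complex in that category. To use it on a surface one also needs the maps of \cite{APS1}, \cite{APS2} to define a functor on such cobordisms.

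Here one four-line table produces the differential on every surface, and none of the relations is checked by cases. The first move is a bijection of generators, the second and third follow from one lemma, and the maps compared in the third move are equal by definition. We use no TQFT, cobordism category or earlier invariance theorem. The one result quoted in proving invariance under the moves is the homological perturbation lemma.

Several ingredients are borrowed. The functions of one color form the algebra $\F_2[X]/(X^2+X)$ of Bar-Natan's characteristic $2$ theory \cite{Bar2}, which P. Turner diagonalized in \cite{Tur}; see \cite{TT} for related theories on surfaces. S. Wehrli used edge colorings to decompose Lee's complex \cite[Section 4]{Wehr}. Roberts obtained the skein differential of the annulus as the leading part of Khovanov's \cite{LR2}; see also \cite{Wink} for punctured discs and \cite{QW} for an approach through foams. The isomorphism in section \ref{sec:Jaeger} is Jaeger's, and a planar form of the degree count in section \ref{sec:collapse} is in \cite{TJ}. The cancellations in section \ref{sec:invariance} go back to \cite{Khov}, \cite{Bar1}, \cite{Bar3}. What this paper adds is a height function which extracts the whole surface theory from the colorings, and the shorter proof that results.

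Section \ref{sec:example} illustrates Definition \ref{def:CT} and is not used later. Section \ref{sec:twisted} builds a larger complex from colorings, with one computation deferred to section \ref{sec:table}. Section \ref{sec:collapse} collapses this complex to $CT_*(T,b)$. Section \ref{sec:Jaeger} slides the weights, and section \ref{sec:invariance} treats the Reidemeister moves.

\section{Examples}\label{sec:example}

{\bf Example 1:} In the annulus, close up the $3$-braid with one positive crossing between strands $1,2$ and one between strands $2,3$. The resolution $00$ is three parallel circles, $11$ is one essential circle, and $10$ and $01$ contain contractible circles $C_{10}$ and $C_{01}$. For the glyph given by the core circle labeled $1$,
\begin{gather*}
\partial(-,+,+) = \frac{1}{[C_{10}]}\,(+), \qquad \partial(+,+,-) = \frac{1}{[C_{01}]}\,(+),\\
\partial(+,-,+) = \Big(\frac{1}{[C_{10}]} + \frac{1}{[C_{01}]}\Big)(+).
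\end{gather*}
Rule (A) excludes one of the two routes in each of the first two formulas. After the shift, the homology has dimension $2$ and lies in degree $-2$.

{\bf Example 2:} In the annulus, close up the $2$-braid consisting of a crossing and its inverse. Only the oriented resolution is free of contractible circles, and it has $|r| = 1 = n_+$. Its four states lie in degree $0$ after the shift, as do those of two parallel circles.

\section{Defining the twisted complex by colorings}\label{sec:twisted}

\subsection{Colorings of a diagram}

Fix a field $\F$ of characteristic $2$. A {\em coloring} is a function $\kappa$ from the edges of $T$ to $\{0,1\}$. It is {\em compatible} with $r$ if it is constant on each component of $r$ and equals $1$ on each arc. Let $V(r)$ be the space of $\F$-valued functions of $\kappa$ which vanish unless $\kappa$ is compatible with $r$, and let $V = \bigoplus_r V(r)$. We use two kinds of operators on $V$.

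\begin{itemize}
\item For an edge $f$, the operator $X_f : V(r) \to V(r)$ multiplies by $\kappa(f)$.
\item For a crossing $c$, let $r'$ be $r$ with the smoothing at $c$ changed, in either direction. The operator $S_c : V(r) \to V(r')$ multiplies by $1$ if the four edges at $c$ have the same color, and by $0$ otherwise. Equivalently, it discards the colorings which are not compatible with $r'$.
\end{itemize}

Since these operators multiply by functions, they all commute. Let $e$ and $f$ be opposite edges at $c$. They lie on different strands of either smoothing, so a compatible coloring has one color at $c$ exactly when $\kappa(e) = \kappa(f)$. Hence
\begin{equation}\label{eqn:boolean}
X_f^2 = X_f, \qquad S_c^2 = 1 + X_e + X_f, \qquad (X_e + X_f)\,S_c = 0.
\end{equation}

An element of $V(r)$ is an arbitrary function of the colors $X_C$ of the circles $C$ of $r$, and the functions of one color have basis $1, X_C$. So the states form a basis of $V$ once we identify a state with the product of the $X_C$ over its $-$ circles. We give every arc the sign $-$, which is harmless because its color is $1$.

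\subsection{Leading terms}

Put $\lambda(C) = 2$ if the component $C$ is contractible and $\lambda(C) = 1$ if it is essential.

\begin{defn}
The {\em height} of a state is the sum of $\lambda$ over its $-$ components minus the sum of $\lambda$ over its $+$ components. Let $\xi_f$ be the part of $X_f$ which raises height by exactly $4$, and $s_c$ the part of $S_c$ which raises height by exactly $2$.
\end{defn}

\begin{prop}\label{prop:table}
The operator $X_f$ raises height by at most $4$, and $S_c$ by at most $2$. Their leading parts are as follows.
\begin{enumerate}
\item If $f$ lies on a contractible $+$ circle, then $\xi_f$ changes that sign to $-$. On all other states $\xi_f$ is zero.
\item The terms of $s_c$, each with coefficient $1$, are those which create a $-$ circle, those which destroy a $+$ circle, and the following terms involving only contractible circles:
$$
{++} \to {+},\quad {+-} \to {-},\quad {-+} \to {-},\quad {-} \to {--},\quad {+} \to {-+},\quad {+} \to {+-}.
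$$
\end{enumerate}
\end{prop}

The proof is in the next section. Let $j(u)$ be the sum of the signs on the contractible circles of $u$. By the proposition, $s_c$ lowers $j$ by $1$, $\xi_f$ lowers $j$ by $2$, and both preserve the glyph.

Write $s_c = d_c + d_c^*$, where $d_c$ changes the smoothing at $c$ from $0$ to $1$ and $d_c^*$ changes it from $1$ to $0$.

\begin{cor}\label{cor:relations}
The operators $d_c$, $d_c^*$, $\xi_f$ square to zero. Any two of them commute, apart from $d_c$ and $d_c^*$ at the same crossing. If $e$ and $f$ are opposite at $c$, then
$$
d_c d_c^* + d_c^* d_c = \xi_e + \xi_f, \qquad (\xi_e + \xi_f)\,d_c^* = 0.
$$
\end{cor}

\pf If two operators raise height by at most $p$ and $q$, the part of their product raising it by $p+q$ is the product of their leading parts. So the $s_c$ and $\xi_f$ all commute, and (\ref{eqn:boolean}) gives $\xi_f^2 = 0$, $s_c^2 = \xi_e + \xi_f$ and $(\xi_e+\xi_f)s_c = 0$. Now separate these identities according to source and target resolution. Finally, $d_c^2 = (d_c^*)^2 = 0$ by definition.\epf

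\subsection{Adding the weights}

Choose a weight $w_f \in \F$ for each edge, and put
$$
d = \sum_c d_c, \qquad W = \sum_f w_f\,\xi_f, \qquad D_w = d + W.
$$
In characteristic $2$, a sum of commuting operators of square zero has square zero. Thus $D_w^2 = 0$. Give a state the {\em degree} $|r| - j$. Then $D_w$ has degree $2$, and each $d_c^*$ has degree $0$.

\begin{defn}
$SK(T,b,w)$ is the span of the states with glyph $b$, with this grading and the differential $D_w$.
\end{defn}

For $\F = \F_T$ and $w_f = x_f$ this is the glyph $b$ summand of the totally twisted complex of \cite{DR}, up to a shift in degree.

\section{Proof of proposition \ref{prop:table}}\label{sec:table}

If $f$ lies on an arc, $X_f$ is the identity. If $f$ lies on a circle $C$, then $X_f$ sends $+$ to $-$ and $-$ to $-$, raising height by $2\lambda(C)$ and $0$ respectively. This proves the claims about $X_f$.

Suppose the change at $c$ turns arcs into arcs, or one circle into one circle. In the latter case the band of the surgery joins the two sides of the circle, because $\Sigma$ is oriented. So that circle is nonseparating, and by symmetry so is the new one. In either case only essential components are involved and $S_c$ keeps all signs, so it preserves height.

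Otherwise $S_c$ merges $C_1, C_2$ into $C_0$, or splits $C_0$ into $C_1, C_2$. Write $X_i$ for the color of $C_i$, and $\lambda_i = \lambda(C_i)$. A merge sets $X_1 = X_2 = X_0$. A split multiplies by the indicator of $X_1 = X_2$, so it sends $1$ to $1 + X_1 + X_2$ and $X_0$ to $X_1X_2$. The terms are therefore
$$
\begin{array}{c|c|c}
\text{merge} & \text{split} & \text{change in height}\\ \hline
{++} \to {+} & {-} \to {--} & \lambda_1 + \lambda_2 - \lambda_0\\
{+-} \to {-} & {+} \to {-+} & \lambda_0 + \lambda_1 - \lambda_2\\
{-+} \to {-} & {+} \to {+-} & \lambda_0 + \lambda_2 - \lambda_1\\
{--} \to {-} & {+} \to {++} & \lambda_0 - \lambda_1 - \lambda_2
\end{array}
$$
If arcs are involved, they are $C_0$ and exactly one of $C_1, C_2$. Their colors are $1$, and the terms are the entries of the table in which both arcs have sign $-$.

If two of the $C_i$ are contractible then so is the third, since the three then bound a pair of pants. So the value $2+2-1$ does not occur, and every change in height is at most $2$. Equality holds precisely in the following places:
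\begin{itemize}
\item rows 1, 2, 3 when all three components are contractible;
\item rows 2, 3 when only $C_0$ is contractible, which gives (A) and its reverse;
\item rows 1, 2 when only $C_1$ is contractible, and rows 1, 3 when only $C_2$ is, which gives (P) and its reverse.
\end{itemize}
In the last two cases the contractible circle is created with sign $-$ and destroyed with sign $+$. These are the terms listed in the proposition.\epf

\section{Collapsing the complex}\label{sec:collapse}

We use the homological perturbation lemma \cite{Gug}, \cite[2.4]{Cra}, which in characteristic $2$ includes the following statement. Let $(K,W)$ be a complex and $L$ a complex with zero differential. Let $\iota : L \to K$ and $\pi : K \to L$ be chain maps, and $h$ a homotopy on $K$, with
$$
\pi\iota = 1, \qquad Wh + hW = 1 + \iota\pi, \qquad h^2 = 0, \qquad h\iota = 0, \qquad \pi h = 0.
$$
If $W + d$ is another differential on $K$ and $dh$ is nilpotent, then $\sum_{m \geq 0} \pi (dh)^m d\,\iota$ is a differential on $L$, and the resulting complex is homotopy equivalent to $(K, W+d)$.

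\begin{prop}\label{prop:collapse}
We have $\partial^2 = 0$, and $(CT_*(T,b),\partial)$ is homotopy equivalent to $SK(T,b,x)$, the complex over $\F_T$ with weights $w_f = x_f$.
\end{prop}

\pf Take $K = SK(T,b,x)$ and $L = CT_*(T,b)$, with $\iota$ and $\pi$ the inclusion and projection given by the basis of states. They respect degrees because $j = 0$ on $L$.

On $V(r)$, the map $W$ is the sum over contractible circles $C$ of $[C]$ times the operator changing $+$ to $-$ on $C$. In each resolution having a contractible circle, choose one such circle $C$, and let $h$ be $1/[C]$ times the operator changing $-$ to $+$ on $C$. On the other resolutions let $h = 0$. The five identities hold, and $dh$ is nilpotent because it raises $|r|$.

The map $d$ lowers $j$ by $1$ and $h$ raises it by $2$, so $(dh)^m d$ changes $j$ by $m-1$. Since $j = 0$ on $L$, only $m = 1$ contributes, and the differential on $L$ is $\pi\, d\,h\,d\,\iota$. By Proposition \ref{prop:table}, the first $d$ creates a $-$ circle $C$, which is the only contractible circle of its resolution. Then $h$ changes its sign and divides by $[C]$, and $\pi d$ destroys it. This is $\partial$.\epf

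\section{Jaeger's weight shift}\label{sec:Jaeger}

\begin{prop}\label{prop:slide}
Up to isomorphism of graded complexes, $SK(T,b,w)$ depends on $w$ only through the total weight on each component of $\mathcal{T}$.
\end{prop}

\pf Let $e$ and $f$ be opposite at $c$, and obtain $w'$ from $w$ by adding $t \in \F$ to both $w_e$ and $w_f$. Such changes suffice to move all the weight of a component onto any one of its edges. The map $G = 1 + t\,d_c^*$ preserves degree and glyph, and $G^2 = 1$. Since $D_{w'} = D_w + t(\xi_e + \xi_f)$, Corollary \ref{cor:relations} gives
$$
G D_w + D_{w'} G = t(\xi_e + \xi_f) + t\,(d_c^* d_c + d_c d_c^*) + t^2(\xi_e + \xi_f)\,d_c^* = 0 .
$$
So $G$ is the required isomorphism.\epf

\section{Invariance under the Reidemeister moves}\label{sec:invariance}

{\bf Reidemeister I moves:} Let $T$ be obtained from $T'$ by adding a curl to an edge $f$. The oriented smoothing of the new crossing has a contractible circle, so every generator of $CT_*(T,b)$ uses the other smoothing. The generators for $T$ and $T'$ therefore correspond, and no term of $\partial$ changes the new crossing. The two differentials agree once $x_f$ is replaced by the sum of the variables on the edges into which $f$ is divided. A positive curl raises both $|r|$ and $n_+$ by $1$, and a negative curl changes neither. So the shifted complexes are isomorphic over $\F_T$.

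{\bf Reduction to a local problem:} Let $T$ and $T'$ differ by a move of type II or III in a disc $U$. On each component of the tangle choose a point outside $U$. Give the edge through the $k$-th point the weight $t_k$, and all other edges the weight $0$. Let $A$ and $A'$ be the resulting complexes $SK$ for $T$ and $T'$, with glyph $b$, over the field $\F_2(t_1,t_2,\ldots)$.

Sending $t_k$ to the sum of the $x_f$ on the $k$-th component embeds this field in $\F_T$, since these sums involve disjoint sets of variables. By Propositions \ref{prop:collapse} and \ref{prop:slide}, the homologies of $A$ and $CT_*(T,b)$ have the same dimension in each degree. The same holds for $T'$, so it remains to compare $A$ with $A'$.

Suppose $T$ has $n$ crossings in $U$. Write $A = \bigoplus_v A_v$, where $v \in \{0,1\}^n$ records their smoothings. The differential is $D_{\mathrm{out}} + d_U$, where $d_U$ is the sum of the $d_c$ with $c \in U$. The two summands commute and square to zero, and $D_{\mathrm{out}}$ makes each $A_v$ a complex.

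If $v$ leaves no closed circle in $U$, it gives a crossingless matching $M$ of $T \cap \partial U$. A compatible coloring is then determined by its colors outside $U$, and compatibility, height and glyph depend on $v$ only through $M$. Thus $A_v = A(M)[\,|v|\,]$ for a complex $A(M)$ which depends only on $M$ and the diagram outside $U$. Between two such summands, with matchings $M$ and $M'$, a component $d_c$ of $d_U$ is the map
\begin{equation}\label{eqn:canonical}
A(M) \lra A(M')
\end{equation}
which discards the colorings not compatible with $M'$ and keeps the part raising height by $2$. This description does not mention $c$. So {\em the map (\ref{eqn:canonical}) depends only on $M$ and $M'$}.

\begin{lemma}\label{lem:cancel}
Suppose $n \geq 2$, and some $o \in \{0,1\}^n$ with $|o| = 1$ consists of a matching $M$ and one circle $O \subset U$. Suppose that changing any one smoothing of $o$ merges $O$ into a strand of $M$, so that the vertex $0$ and the $n-1$ successors $v_1, \ldots, v_{n-1}$ of $o$ all give the matching $M$. Then $A$ has the same graded homology as
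$$
\Big(\bigoplus_{v \neq 0,\,o} A_v\Big) \Big/ \big\{(y,\ldots,y) \in A_{v_1} \oplus \cdots \oplus A_{v_{n-1}} \ \big|\ y \in A(M)\big\}.
$$
\end{lemma}

\pf Write $A_o = A^+ \oplus A^-$ according to the sign of $O$. Since $O$ carries no weight and meets no crossing outside $U$, both summands are copies of $A(M)$ under $D_{\mathrm{out}}$. By Proposition \ref{prop:table}, absorbing a contractible $+$ circle, or splitting off a contractible $-$ circle, leaves the sign of the other component unchanged. So the components $A_0 \to A^-$ and $A^+ \to A_{v_i}$ of $d_U$ are identity maps of $A(M)$. Consider the subcomplexes
$$
N = A^+ \oplus d_U A^+ \quad \subset \quad Y = A^+ \oplus \bigoplus_{v \neq 0,\,o} A_v \quad \subset \quad A.
$$
Both $N$ and $A/Y = (A_0 \to A^-)$ are cones of isomorphisms, hence acyclic. So $A$ has the homology of $Y/N$, which is the complex in the statement.\epf

We describe the moves by braid words. Let $I$ be the identity matching, and $E_i$ the matching with a cup and a cap on strands $i$ and $i+1$. Let $\tau_i$ be the crossing of these strands whose $0$-smoothing is $E_i$ and whose $1$-smoothing is $I$. For $\tau_i^{-1}$ the two smoothings are exchanged.

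{\bf Reidemeister II moves:} The move replaces $\tau_1\tau_1^{-1}$ in $T$ by $I$ in $T'$. The vertices $00$, $01$, $10$, $11$ give $E_1$, $E_1 \sqcup O$, $I$, $E_1$. Lemma \ref{lem:cancel} with $o = 01$ leaves only $A_{10} = A(I)[1] = A'[1]$. For any orientation $n_+(T) = n_+(T') + 1$, so the shifted homologies agree.

{\bf Reidemeister III moves:} First let $T$ contain $\tau_1\tau_2\tau_1$ and $T'$ contain $\tau_2\tau_1\tau_2$. The smoothings of $\tau_1\tau_2\tau_1$ are
$$
\begin{array}{c|ccc|ccc|c}
000 & 010 & 100 & 001 & 110 & 011 & 101 & 111\\ \hline
E_1 & E_1 \sqcup O & E_2E_1 & E_1E_2 & E_1 & E_1 & E_2 & I
\end{array}
$$
Lemma \ref{lem:cancel} with $o = 010$ removes the first two and identifies $A_{110}$ with $A_{011}$. What remains is the total complex of
$$
\big(A(E_1E_2) \oplus A(E_2E_1)\big)[1] \lra \big(A(E_1) \oplus A(E_2)\big)[2] \lra A(I)[3],
$$
in which each of the six component maps is the map (\ref{eqn:canonical}). This complex is unchanged when the indices $1$ and $2$ are exchanged, so the same argument reduces $A'$ to it. For any orientation $n_+(T) = n_+(T')$, so the shifted homologies agree.

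Any move of type III can be drawn as a braid with the strand of middle height in the middle position. It then relates either $\alpha = \tau_1\tau_2\tau_1$ to $\beta = \tau_2\tau_1\tau_2$, or $\alpha^{-1}$ to $\beta^{-1}$. The second move is a composite of the first with moves of type II:
$$
\alpha^{-1} \ \leftrightarrow\ \alpha^{-1}\beta\,\beta^{-1} \ \leftrightarrow\ \alpha^{-1}\alpha\,\beta^{-1} \ \leftrightarrow\ \beta^{-1}.
$$

Thus every Reidemeister move preserves the dimension of the homology of $CT_*(T,b)[-n_+(T)]$ in each degree. Together with Proposition \ref{prop:collapse}, which gives $\partial^2 = 0$, this proves Theorem \ref{thm:main}.\epf

\end{document}
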